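\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{Main}{Theorem \ref{main}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{rem}[Theorem]{Remark}
\newtheorem{conv}[Theorem]{Convention}
\numberwithin{equation}{section}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Sb}{\overline{S}}

\begin{document}
\title{\bf The radical of two as a small Cohen-Macaulay module over biquadratic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $R$ be the integral closure of an unramified regular local ring $S$ of mixed characteristic two in the biquadratic extension defined by coprime square free elements that are squares modulo $2$. Sridhar determined when $R$ is Cohen-Macaulay and proved that it has a birational small Cohen-Macaulay module in the remaining cases. We give a short, elementary proof of this theorem. One norm computation yields generators for $R$ over $S$. When $R$ is not Cohen-Macaulay, the required module is the ideal $\sqrt{2R}$, for which we write down an $S$-basis.
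\end{abstract}

\section{Introduction}

Hochster's question of which complete local domains have a small Cohen-Macaulay (CM) module \cite{Ho} leads one to study finite normal extensions of regular local rings. A recent preprint \cite{OA} announces a domain of equal characteristic zero with no such module, but there are positive results for special extensions. Roberts \cite{Ro} proved that the integral closure of a regular local ring in an Abelian extension is Cohen-Macaulay if the degree is invertible in the ring. Koh \cite{Ko} showed that the hypothesis on the degree is needed. Over an unramified base of mixed characteristic $p$, Katz \cite{Ka} constructed birational small CM modules for extensions by one $p$-th root. Sridhar treated two square free $p$-th roots, for $p=2$ in \cite{Sr1} and for odd $p$ in \cite{Sr2}. Certain longer towers are studied in \cite{KS}.

This note gives a simpler proof of the main theorem of \cite{Sr1}. Let $S$ be an unramified regular local ring of mixed characteristic two with fraction field $L$. Let $f,g\in S$ be square free elements without a common prime factor; units are allowed. Suppose that $K=L(\omega,\mu)$ has degree four over $L$, where $\omega^2=f$ and $\mu^2=g$, and let $R$ be the integral closure of $S$ in $K$. As in \cite{Sr1}, write $S^2$ for the set of elements of $S$ that are squares modulo $2S$, and $S^{2\wedge4}$ for the set of those that are squares modulo $4S$. We prove the following, which is \cite[Theorem 4.10]{Sr1} with the module made explicit.

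\begin{Main}
Suppose that $f,g\in S^2$.
\begin{enumerate}
\item The ring $R$ is Cohen-Macaulay exactly in the following cases:
\begin{enumerate}
\item $S[\omega]$ or $S[\mu]$ fails to be integrally closed;
\item both are integrally closed, and $fg\notin S^{2\wedge4}$;
\item both are integrally closed, $fg\in S^{2\wedge4}$, and the ideal $(2,f,g)S$ is two generated or is the unit ideal.
\end{enumerate}
\item In every other case, $\sqrt{2R}$ is a birational small CM module over $R$.
\end{enumerate}
\end{Main}

The proof in \cite{Sr1} first establishes normality of several candidate rings by examining their height one primes. In the hardest case it then realizes $R$ as the dual of an ideal of $S[\omega,\mu]$, resolves that ideal, and bounds the depth of a second dual. We need none of these steps. An element of $K$ is integral when its trace and norm to $L(\omega)$ are, and this condition comes down to two congruences in the factorial ring $S/2S$. Solving them gives $R$ by generators and at most one relation, from which (1) is read off. For (2), a radical is an $R$-module by definition, so we only have to find a basis for it. Apart from basic facts on integral extensions, the proof uses only the factoriality of regular local rings and the Auslander-Buchsbaum formula.

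Relative traces and norms are the classical way to find the integers of a biquadratic number field; see \cite{Wi} and \cite[Chapter 2, Exercise 42]{Ma}. The radical of a prime number is likewise a standard tool for computing maximal orders \cite[Section 6.1]{Co}. The element $t$ and the factorizations modulo $2$ used below already occur in \cite{Sr1}. For odd $p$, congruences of a similar kind are obtained in \cite[Section 4]{Sr2}, after the conductor has been found. Our module turns out to be isomorphic to the one in \cite{Sr1} (Remark \ref{compare}). What is new is its description as a radical and the direct argument.

Section 2 treats a single square root. In Section 3 we compute $R$, which settles cases (a) and (b). Section 4 deals with the remaining case and concludes the proof.

\section{Preliminaries}

\begin{conv}\label{setup}
We keep the notation of the introduction and assume $f,g\in S^2$. Let $\m$ be the maximal ideal of $S$, so that $2\in\m\setminus\m^2$. Both $S$ and $\Sb:=S/2S$ are regular local rings, hence factorial. Call an element of $S$ \emph{even} if it lies in $2S$ and \emph{odd} otherwise. Since $2$ is prime in $S$, a product of odd elements is odd. Congruences are modulo $2S$ unless another modulus is given, and a bar denotes the image in $\Sb$. Write
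\[
f=h_1^2+2a,\qquad g=h_2^2+2b,\qquad \delta:=ah_2^2+bh_1^2
\]
with $h_1,h_2,a,b\in S$, and put $x:=\omega-h_1$ and $y:=\mu-h_2$. Then $1,x,y,xy$ is a basis of $K$ over $L$, and
\begin{equation}\label{squares}
x^2=2(a-h_1x),\qquad y^2=2(b-h_2y).
\end{equation}
Let $C$ be the integral closure of $S$ in $L(\omega)$. As $S$ is integrally closed and $K/L$ is separable, $R$ is a finite $S$-module with $R\cap L=S$. In particular $2R\cap S=2S$.
\end{conv}

\begin{rem}\label{free}
A \emph{birational small CM module} over $R$ is a nonzero finitely generated $R$-submodule $M\subseteq K$ that is maximal Cohen-Macaulay at every maximal ideal of $R$. The last condition holds if and only if $M$ is $S$-free. Indeed, by going down, a regular system of parameters of $S$ is a system of parameters at every maximal ideal of $R$. By the Auslander-Buchsbaum formula, it is a regular sequence on $M$ exactly when $M$ is $S$-free. In particular, $R$ is Cohen-Macaulay if and only if it is $S$-free.
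\end{rem}

The next lemma is the usual computation of quadratic integers; compare \cite[Lemma 3.2]{Ka}.

\begin{Lemma}\label{quad}
Let $D$ be an integrally closed domain whose fraction field $E$ has characteristic zero. Let $w\in D$ be a non-square such that $D/wD$ is reduced (possibly zero), and let $D'$ be the integral closure of $D$ in $E(\sqrt w)$.
\begin{enumerate}
\item $D'=\{(r+s\sqrt w)/2 : r,s\in D,\ r^2-ws^2\in4D\}$. In particular, $2D'\subseteq D[\sqrt w]$.
\item If $w-h^2\in4D$ with $h\in D$, then $D'=D\oplus D\cdot(\sqrt w-h)/2$.
\item If $2$ is prime in $D$ and $w=h^2+2k$ with $h\in D$ and $k\in D\setminus2D$, then $D'=D[\sqrt w]$, and $w$ is not a square modulo $4D$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $\xi=(r+s\sqrt w)/2$ with $r,s\in E$. It is integral if and only if its trace $r$ and its norm $(r^2-ws^2)/4$ lie in $D$. In that case $ws^2\in D$, so $(ws)^2\in wD$. Then $ws\in D$ because $D$ is integrally closed, and $ws\in wD$ because $D/wD$ is reduced. Thus $s\in D$.

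(2) By (1), $\theta:=(\sqrt w-h)/2$ lies in $D'$. For $\xi\in D'$ written as in (1), we have $\xi-s\theta\in D'\cap E=D$.

(3) Let $r,s\in D$ satisfy $r^2-ws^2\in4D$. Then $(r-hs)^2\in2D$, so $r-hs\in2D$ and $r^2-h^2s^2\in4D$. Subtracting gives $2ks^2\in4D$. Hence $s\in2D$, and so $r\in2D$. This gives $D'=D[\sqrt w]$, and it also rules out a solution with $s=1$.
\end{proof}

Apply the lemma over $S$ to $f$, to $g$, and to $fg=(h_1h_2)^2+2(\delta+2ab)$. All three are square free non-squares. We find that $C$ is $S$-free and that
\begin{equation}\label{dict}
\begin{aligned}
S[\omega]\text{ is integrally closed}&\iff a\text{ is odd},\\
S[\mu]\text{ is integrally closed}&\iff b\text{ is odd},\\
fg\in S^{2\wedge4}&\iff\delta\text{ is even}.
\end{aligned}
\end{equation}

\begin{Lemma}\label{reduced}
If $g$ is odd, then $C/gC$ is reduced. Thus Lemma \ref{quad} applies with $D=C$, $w=g$ and $D'=R$.
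\end{Lemma}

\begin{proof}
The ring $S/gS$ embeds in the product of the fraction fields $\kappa$ of the rings $S/\pi S$, where $\pi$ runs over the prime factors of $g$. Since $C$ is $S$-free, $C/gC$ embeds in the product of the rings $C\otimes_S\kappa$. Now $2f\neq0$ in $\kappa$ and $2C\subseteq S[\omega]\subseteq C$. So $C\otimes_S\kappa\simeq\kappa[W]/(W^2-f)$, and this ring is reduced because $W^2-f$ is separable over $\kappa$.
\end{proof}

\section{Generators for $R$ and the first Cohen-Macaulay cases}

We begin with case (a) of the theorem.

\begin{Proposition}\label{casea}
If $a$ or $b$ is even, then $R$ is $S$-free.
\end{Proposition}

\begin{proof}
By symmetry we may suppose that $b$ is even, so $g-h_2^2\in4S$. Then $g$ is odd, since otherwise it would be divisible by $4$. Lemmas \ref{reduced} and \ref{quad}(2) give $R=C\oplus C\cdot y/2$, and $C$ is $S$-free.
\end{proof}

\begin{conv}\label{odd}
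Now let $a$ and $b$ be odd. As $f$ and $g$ are coprime, we may interchange them if necessary and assume that $g$, and hence $h_2$, is odd. By factoring out a greatest common divisor in $\Sb$, choose $z,c,e\in S$ such that
\[
h_1\equiv zc,\qquad h_2\equiv ze,\qquad \bar c\text{ and }\bar e\text{ are coprime in }\Sb.
\]
Then $z$ and $e$ are odd, and
\begin{equation}\label{delta}
\delta\equiv z^2(ae^2-bc^2).
\end{equation}
Set
\[
t:=\frac{xy}{2},\qquad u:=\frac{ex+cy}{2},\qquad B:=S\oplus Sx\oplus Sy\oplus St.
\]
By \eqref{squares} we have
\begin{equation}\label{tsquare}
t^2=(a-h_1x)(b-h_2y),
\end{equation}
so $t$ is integral and $B\subseteq R$.
\end{conv}

The following computation covers case (b) and is the basis for Section 4.

\begin{Proposition}\label{closure}
In the setting of \ref{odd}, if $\delta$ is odd then $R=B$, which is $S$-free. If $\delta$ is even then $R=B+Su$.
\end{Proposition}

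\begin{proof}
We have $C=S\oplus Sx$ by Lemma \ref{quad}(3), and $2R\subseteq C[y]$ by Lemmas \ref{reduced} and \ref{quad}(1). So any $\xi\in R$ satisfies
\[
2\xi=\gamma+\alpha x+\beta y+\varepsilon xy
\]
for some $\gamma,\alpha,\beta,\varepsilon\in S$. Square this equation. Since $x^2,y^2\in2R$, we get $\gamma^2\in2R\cap S=2S$, so $\gamma$ is even. After subtracting $\gamma/2+\varepsilon t\in B$, it remains to decide when an element
\[
\xi=\frac{\alpha x+\beta y}{2},\qquad\alpha,\beta\in S,
\]
is integral. Its trace to $L(\omega)$ is $\alpha x-h_2\beta$, which lies in $C$. By \eqref{squares}, its norm to $L(\omega)$ is
\[
\frac{(\alpha x-h_2\beta)^2-g\beta^2}{4}
=\frac{a\alpha^2-b\beta^2}{2}-\frac{\alpha(h_1\alpha+h_2\beta)}{2}\,x .
\]
Therefore $\xi\in R$ if and only if $a\alpha^2\equiv b\beta^2$ and $\alpha(h_1\alpha+h_2\beta)\equiv0$. If $\alpha$ is even, the first congruence forces $\beta$ to be even. So the factor $\alpha$ can be dropped from the second, and the conditions become
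\[
h_1\alpha\equiv h_2\beta,\qquad a\alpha^2\equiv b\beta^2.
\]
Since $\bar z\neq 0$ and $\bar c,\bar e$ are coprime, the linear condition says that $\alpha\equiv\lambda e$ and $\beta\equiv\lambda c$ for some $\lambda\in S$. Equivalently, $\xi\in\lambda u+Sx+Sy$. By \eqref{delta}, the quadratic condition then says that $\lambda^2\delta$ is even. If $\delta$ is even, every $\lambda$ is allowed. If $\delta$ is odd, then $\lambda$ must be even, and so $\xi\in Sx+Sy$.
\end{proof}

\section{The radical of two is a small CM module}

\begin{conv}\label{last}
Until Theorem \ref{main}, we remain in the setting of \ref{odd} and assume that $\delta$ is even. Then $ae^2\equiv bc^2$ by \eqref{delta}, so $c$ is odd. As $\bar c$ and $\bar e$ are coprime, there is $q\in S$ with $b\equiv qe^2$ and $a\equiv qc^2$. Put $m:=qce$, so that $m^2\equiv ab$.
\end{conv}

\begin{Proposition}\label{casec}
The following are equivalent:
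\begin{enumerate}
\item $R$ is $S$-free;
\item $c$ or $e$ is a unit of $S$;
\item $I:=(2,f,g)S$ is two generated or is the unit ideal.
\end{enumerate}
\end{Proposition}

\begin{proof}
By Proposition \ref{closure}, $R$ is generated over $S$ by $1,t,x,y,u$, and the first four of these are linearly independent. Since $e$ is odd, the coefficient of $u$ in any relation is even. So every relation is a multiple of $ex+cy-2u=0$, and
\[
R\simeq S^2\oplus\bigl(S^3/S\cdot(e,c,-2)\bigr).
\]
If $c$ or $e$ is a unit, this module is free. If not, we have a minimal free resolution of length one, and $R$ is not free. Thus (1) and (2) are equivalent.

If $I\subseteq\m$, then $2$ is part of a minimal generating set of $I$, because $2\notin\m^2$. Hence (3) holds if and only if $I\Sb=\bar z^2(\bar c^2,\bar e^2)$ is principal. Two coprime elements of a factorial local ring generate a principal ideal if and only if one of them is a unit. Thus (3) and (2) are equivalent.
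\end{proof}

\begin{Proposition}\label{radical}
The ideal $N:=\sqrt{2R}$ is $S$-free with basis $2,\ x,\ y,\ t-m$.
\end{Proposition}

\begin{proof}
These four elements are linearly independent over $S$; let $F$ be their span. By \eqref{squares}, $x,y\in N$. By \eqref{tsquare},
\[
(t-m)^2\equiv t^2-m^2\equiv ab-m^2\equiv0\pmod N,
\]
so $t-m\in N$. Thus $F\subseteq N$.

Proposition \ref{closure} gives $R=F+S+Su$. It therefore suffices to show that any $\xi=\alpha+\beta u\in N$ with $\alpha,\beta\in S$ lies in $F$. Let $\sigma$ be the automorphism of $K$ over $L(\omega)$ that sends $\mu$ to $-\mu$. It preserves $R$, hence also $N$. Consequently
\[
\beta cg=\mu\,(\xi-\sigma\xi)\in N\cap S=2S.
\]
Since $c$ and $g$ are odd, $\beta$ is even. Then $\beta u\in Sx+Sy\subseteq F$, so $\alpha\in N\cap S=2S$, and $\xi\in F$.
\end{proof}

\begin{Theorem}\label{main}
Let $S$, $f$, $g$ and $R$ be as in \ref{setup}.
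\begin{enumerate}
\item The ring $R$ is Cohen-Macaulay exactly in the following cases:
\begin{enumerate}
\item $S[\omega]$ or $S[\mu]$ fails to be integrally closed;
\item both are integrally closed, and $fg\notin S^{2\wedge4}$;
\item both are integrally closed, $fg\in S^{2\wedge4}$, and the ideal $(2,f,g)S$ is two generated or is the unit ideal.
\end{enumerate}
\item In every other case, $\sqrt{2R}$ is a birational small CM module over $R$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Remark \ref{free}, both assertions concern freeness over $S$. By \eqref{dict}, case (a) means that $a$ or $b$ is even, and case (b) means that $a$, $b$ and $\delta$ are odd. In these cases $R$ is free by Propositions \ref{casea} and \ref{closure}. Otherwise $a$ and $b$ are odd and $\delta$ is even, so \ref{last} applies after possibly interchanging $f$ and $g$. Then $R$ is free exactly in case (c) by Proposition \ref{casec}, and the nonzero ideal $\sqrt{2R}$ is free by Proposition \ref{radical}.
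\end{proof}

We close with an example and two comparisons with \cite{Sr1}. None of them is needed for the theorem.

\begin{Example}
Take $S=\mathbb Z[X,Y]_{(2,X,Y)}$, $f=4-X^2$ and $g=4-Y^2$, as in \cite[Example 4.8]{Sr1}. We may choose $h_1=c=X$, $h_2=e=Y$ and $z=q=1$, with $a=2-X^2$ and $b=2-Y^2$. Here $a$ and $b$ are odd, $\delta$ is even and $c,e\in\m$, so $R$ is not Cohen-Macaulay. The small CM module $\sqrt{2R}$ has the $S$-basis
\[
2,\qquad\omega-X,\qquad\mu-Y,\qquad\tfrac12(\omega-X)(\mu-Y)-XY.
\]
\end{Example}

\begin{rem}\label{compare}
In the setting of \ref{last}, the module constructed in \cite{Sr1} is $(R:_KP)$, where $P=(2,x,y)S[\omega,\mu]$. It equals $\frac12N$. Indeed, $x^2,xy,y^2\in2R$, and modulo $2R$ we have
\[
x(t-m)\equiv ay-mx\equiv2qcu,\qquad y(t-m)\equiv bx-my\equiv2qeu.
\]
Hence $NP\subseteq2R$. Conversely, if $\xi\in K$ and $\xi P\subseteq2R$, then $\xi\in R$ and $(a-h_1x)\xi=x\cdot(x\xi/2)\in N$, so $a\xi\in N$. The proof of Proposition \ref{radical} shows that $R/N$ is $\Sb$-free on $1,u$. As $a$ is odd, $\xi\in N$.
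\end{rem}

\begin{rem}
It is also shown in \cite[Proposition 2.10]{Sr1} that $R$ is $S$-free when exactly one of $f,g$ lies in $S^2$. This too follows from Lemma \ref{quad}. Say $f\notin S^2$ and $g\in S^2$. Since $\Sb$ is integrally closed, $\bar f$ is not a square in its fraction field. So $C=S[\omega]$ by Lemma \ref{quad}(1), and $2$ is prime in $C$. The proof of Lemma \ref{reduced} now works for even $g$ as well, because $C\otimes_S\kappa$ is a field for $\pi=2$. Parts (2) and (3) of Lemma \ref{quad} then show that $R$ is $C\oplus C\cdot y/2$ or $C\oplus Cy$.
\end{rem}

\begin{thebibliography}{Sr2}
\bibitem[Co]{Co} H. Cohen, \emph{A Course in Computational Algebraic Number Theory}, Graduate Texts in Mathematics 138, Springer, 1993.
\bibitem[Ho]{Ho} M. Hochster, \emph{Cohen-Macaulay modules}, in: Conference on Commutative Algebra, Lecture Notes in Mathematics 311, Springer, 1973, 120--152.
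\bibitem[Ka]{Ka} D. Katz, \emph{On the existence of maximal Cohen-Macaulay modules over $p$th root extensions}, Proc. Amer. Math. Soc. 127 (1999), 2601--2609.
\bibitem[KS]{KS} D. Katz and P. Sridhar, \emph{On the integral closure of radical towers in mixed characteristic}, J. Commut. Algebra 15 (2023), 543--558.
\bibitem[Ko]{Ko} J. Koh, \emph{Degree $p$ extensions of an unramified regular local ring of mixed characteristic $p$}, J. Algebra 99 (1986), 310--323.
\bibitem[Ma]{Ma} D. A. Marcus, \emph{Number Fields}, Springer, 1977.
\bibitem[OA]{OA} OpenAI, \emph{A complete local domain without a small Cohen-Macaulay module}, preprint, 2026, github.com/openai/math.
\bibitem[Ro]{Ro} P. Roberts, \emph{Abelian extensions of regular local rings}, Proc. Amer. Math. Soc. 78 (1980), 307--310.
\bibitem[Sr1]{Sr1} P. Sridhar, \emph{Existence of birational small Cohen-Macaulay modules over biquadratic extensions in mixed characteristic}, arXiv:2103.12023 (2021).
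\bibitem[Sr2]{Sr2} P. Sridhar, \emph{On the existence of birational maximal Cohen-Macaulay modules over biradical extensions in mixed characteristic}, arXiv:2103.12008 (2021).
\bibitem[Wi]{Wi} K. S. Williams, \emph{Integers of biquadratic fields}, Canad. Math. Bull. 13 (1970), 519--526.
\end{thebibliography}
\end{document}
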